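# Arrested coarsening in quenched binary Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether coherent spin dynamics alone can coarsen the domains of a quenched, immiscible, one-dimensional binary condensate, described by the easy-axis Landau-Lifshitz model on its integrable lattice. For a quench from equilibrium at inverse temperature $\beta$ in a transverse field $\Omega$, we prove that in a large system the mean absolute magnetization of a window of length $\ell$ never exceeds $C[(\beta\Omega\log\ell/\ell)^{1/2}+\ell^{-1/3}]$. The constant $C$ is independent of time and of the lattice spacing. This excludes every unbounded growth law, however slow. Conservation laws alone do not imply the bound: we construct an exact solution that leaves the uniform mixture and separates the whole system into two domains. Coarsening is prevented by integrability together with the entropy of the initial noise.

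---

Cold atomic gases make it possible to watch order develop in a system with almost no environment. De *et al.* [1] quenched an elongated two-component Bose-Einstein condensate (BEC) into its immiscible phase and saw spin domains form and then slowly grow. Their data fixed neither the growth law nor its origin, although their simulations pointed to transport through the thermal cloud. Here we determine whether the condensate's coherent spin dynamics can sustain such growth by itself.

Domain growth is the usual outcome of a quench into an ordered phase [2], and isolated two-dimensional condensates coarsen as $t^{2/3}$ [3]. In one dimension, Fujimoto, Hamazaki and Ueda [4] obtained an unbounded, asymptotically logarithmic law from a kinetic argument for Landau-Lifshitz (LL) domain walls. It fits their spin-1 simulations, and they expected it to hold whenever stable domains merge in an isolated spin chain. Generalized hydrodynamics suggests the opposite for integrable magnets, where quasiparticle densities fix the modulus of the local magnetization [5]. That theory assumes local equilibration, while soliton-gas treatments of modulational instability assume random phases [6]. We make neither assumption. To our knowledge, no earlier result bounds the domain size for all times.

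When the spin-dependent interaction is weak, the density of a uniform mixture is frozen, and its unit magnetization obeys [7]
$$\partial_t\mathbf M=\mathbf M\times(\partial_x^2\mathbf M+M_z\mathbf e_z).$$
This description has been tested quantitatively in $^{87}$Rb [8]. Our length unit is $\xi_{\rm 1D}/\sqrt2$ in the notation of Ref. [1], so the mixture $\mathbf M=\mathbf e_x$ is unstable for $|k|<1$.

A fluctuating classical field needs a cutoff, and we use Sklyanin's integrable lattice [9,10]. A ring of length $L=N\delta$ has $N$ sites with spacing $\delta\le1$. Each unit spin has $z$ component $s$ and azimuth $\phi$, with brackets $\{M_a,M_b\}=\epsilon_{abc}M_c/\delta$. The Hamiltonian is
$$H=-\frac2\delta\sum_j\log\frac{|\chi_{j+1}^\dagger\chi_j|^2}{\sinh^2\delta},\qquad
\chi=\begin{pmatrix}\sqrt{\sinh[\delta(1+s)/2]}\\ e^{\mathrm i\phi}\sqrt{\sinh[\delta(1-s)/2]}\end{pmatrix}.\tag1$$
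On smooth fields it tends to $\frac12\int(|\partial_x\mathbf M|^2+1-M_z^2)\,dx$ as $\delta\to0$. The flow is global on $\{H<\infty\}$ and preserves phase-space volume, $H$ and $\sum s_j$.

We measure coarsening by the window magnetization
$$\mathcal M(\ell,t)=\frac1N\sum_{j}\mathbb E\,\Big|\frac\delta\ell\sum_{i=j+1}^{j+\ell/\delta}s_i(t)\Big|,$$
where $\mathbb E$ averages over initial conditions and $\ell$ is a multiple of $\delta$. If polarized domains grow without bound, $\mathcal M$ becomes of order one for every fixed $\ell$.

This quantity controls the domain and spectral observables of Ref. [1]. Call an arc a domain if $s\ge\frac12$, or $s\le-\frac12$, throughout it. In a domain longer than $2\ell$, at least half the sites start a window lying inside it. Such domains therefore cover a mean fraction at most $4\mathcal M$ of the ring. For the power spectral density ${\rm PSD}_z(k)=|\delta\sum_j s_je^{\mathrm ikj\delta}|^2$, Parseval's identity gives
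$$L^{-2}\sum_{|k|\le\pi/\ell}\mathbb E\,{\rm PSD}_z(k)\le\tfrac{\pi^2}{4}\mathcal M .$$

Two numbers characterize the initial noise. Let $\omega$ be the uniform probability measure on the sphere, and let $\nu$ have density $e^{\delta s}\delta/\sinh\delta$ relative to $\omega$. For an initial density $\varrho$ relative to $\nu^N$, and any $\beta\ge0$, put $p=2\beta/\delta$ and define
$$hL=\mathbb E\log\varrho+\beta\,\mathbb EH-(N-1)\log(1+p),\qquad DL=\mathbb E\Big(\delta\sum_js_j\Big)^2.\tag2$$
Both are conserved, and $h$ is a dimensionless excess free energy per length.

We call the noise *sign-symmetric* if it is a mixture of distributions of the following kind. The $|s_j|$, the $\phi_j$ and a partition of the ring into arcs are fixed. On each arc the $s_j$ share one sign, chosen by an independent fair coin.

**Theorem 1.** *For sign-symmetric noise with finite $h$, all $t$, all $\ell\le L$ and all $\Lambda\ge2$,*
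$$\mathcal M(\ell,t)\le4e^{-\Lambda/4}+\frac{2D}\Lambda+6\sqrt{\frac{h\Lambda}\ell}+\frac{4\log 2c}\ell+\epsilon_L.\tag3$$
*Here $c=5+8\beta$, and the finite-size term is*
$$\epsilon_L=4\sqrt{Y/L}+(3\ell+8+\Lambda/4)/L,\qquad Y=\sqrt{8h\Lambda L}+2\log2c .$$

Our main application is the sudden removal of a transverse field. Let $\mathbf n_j=\mathbf M_j+O(\delta^2)$ be the Bloch vector of $\chi_j$. The state before the quench has density, relative to $\omega^N$, proportional to
$$\exp\Big(-\beta H+\beta\Omega\delta\sum_jn_{x,j}\Big).\tag4$$
Take $\beta\ge1$, $\Omega\ge2$, $N$ even and $L\ge\log(1+p)$. We show below that this state is sign-symmetric, with
$$h\le3\beta\Omega,\qquad D\le4/(\beta\Omega).\tag5$$
Choosing $\Lambda=2\log\ell+\ell^{1/3}/(\beta\Omega)$ in Eq. (3) gives, for $\ell\ge e$,
$$\boxed{\;\limsup_{L\to\infty}\ \sup_t\ \mathcal M(\ell,t)\le C\left[\sqrt{\frac{\beta\Omega\log\ell}{\ell}}+\ell^{-1/3}\right]\;}\tag6$$
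with an absolute constant $C$. Time is maximized *before* the system is made large, and the cutoff does not appear.

Taking $\Lambda$ constant instead shows that $\mathcal M$ stays below any prescribed threshold once $\ell$ exceeds a fixed multiple of $\beta\Omega$. The domains are thus at most of size $O(\beta\Omega)$. By comparison, a wall costs energy 2, so the standard estimate of the equilibrium domain size at this temperature is of order $e^{2\beta}$ [11].

Independent noise is simpler. Suppose each spin is uniform on a cap of $\omega$-measure $\varepsilon^2$ about $\mathbf e_x$. With $\beta=0$ we have $D\le1$ and $h\le[2\log(1/\varepsilon)+1]/\delta$. At fixed cutoff the largest attainable domain size is then only logarithmic in the noise amplitude.

The proof of Theorem 1 uses the Lax matrix
$$\mathcal L(z)=K-z(K^\dagger)^{-1},\qquad K=\begin{pmatrix}e^{\delta s/2}&\gamma\\0&e^{-\delta s/2}\end{pmatrix},\qquad\gamma=2\chi^{(1)}\overline{\chi^{(2)}},$$
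where $\chi^{(1,2)}$ are the components of $\chi$. Up to a scalar and a diagonal conjugation this is Sklyanin's matrix. The trace of $T(z)=\mathcal L_N\cdots\mathcal L_1$ is conserved for every $z$ [9,10]; see also Eq. (16) below.

At $z=0$ all factors are triangular. Hence the product $T_I$ over any block $I$ of consecutive sites obeys
$$\log\|T_I(0)\|\ge\tfrac12\Big|\delta\sum_{j\in I}s_j\Big|.\tag7$$
Large domains therefore force large block products. They can escape detection by the conserved trace only if different blocks cancel. We show that such cancellations cost too much entropy.

Put $a=e^{-\delta}$. The eigenvalues of $K^\dagger K$ are $a^{\pm1}$. Write $K=U[a^{1/2}P+a^{-1/2}(1-P)]$, with $U$ unitary and $P$ a rank-one orthogonal projector. Then
$$\mathcal L(z)=a^{-1/2}(1-az)\,U B_a(z;P),\tag8$$
where, for $|w|<1$,
$$B_w(z;P)=1-P+b_w(z)P,\qquad b_w(z)=\frac{(1+\bar w)(w-z)}{(1+w)(1-\bar wz)}.$$
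Since $(K^\dagger K)_{11}=e^{\delta s}$, a spin distributed as $\nu$ has a uniformly distributed $P$.

Let the unit vector $f$ span the range of $1-P$, and put $e=Uf$. With $G={\rm diag}(a^{-1/4},a^{1/4})$,
$$\mathcal L(a)=2\sqrt a\,\sinh\delta\;ef^\dagger=2\sqrt a\,G\chi\chi^\dagger G^{-1}.$$
It follows that
$$|f_{j+1}^\dagger e_j|=\frac{|\chi_{j+1}^\dagger\chi_j|}{\sinh\delta}\,\frac{|G\chi_{j+1}|}{|G\chi_j|},\qquad e^{-\beta H}=\prod_j|f_{j+1}^\dagger e_j|^{2p}.\tag9$$

We define a *reference chain* by cutting the ring at any bond. Its first spin is drawn from $\nu$, and each later spin from the normalized density $(1+p)|f_{j+1}^\dagger e_j|^{2p}$ relative to $\nu$. The omitted bond has $|f^\dagger e|\le1$. So at every time, and for every cut, the true state has relative entropy at most $hL$ with respect to this chain. Comparison with such a reference state follows the relative entropy method of hydrodynamic limits [12].

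The matrices $B_w$ can be exchanged without disturbing the uniform measure. This is a known property of Yang-Baxter maps [13], and we include a proof.

**Lemma 1.** *For $w\ne w'$ there is a map $(P,Q)\mapsto(P',Q')$, preserving the product of uniform measures, such that*
$$B_w(z;Q)B_{w'}(z;P)=B_{w'}(z;P')B_w(z;Q').$$

*Proof.* Let $Q'$ project onto the kernel of the left side at $z=w$. Dividing on the right by $B_w(z;Q')$ leaves a matrix that is holomorphic in the closed disk, unitary on the circle, and has determinant $b_{w'}$. Dividing in the same way at $w'$ defines $P'$ and leaves a matrix with determinant one. It and its inverse are holomorphic contractions, so it is constant. Its value at $z=-1$ is the identity.

Differentiating the resulting identity at $z=-1$ gives $\alpha Q+\alpha'P=\alpha'P'+\alpha Q'$ with $\alpha,\alpha'\ne0$. Squaring and taking the trace gives ${\rm tr}\,PQ={\rm tr}\,P'Q'$. The map commutes with unitary conjugation, which acts transitively on pairs with given ${\rm tr}\,PQ$. It therefore preserves the product measure. ∎

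From now on $\langle\cdot\rangle$ denotes the average over the circle $|z|=r=e^{-\Lambda}$. On this circle $r\le e^{-2}$, so
$$\log\frac1{|b_a(z)|}\le\delta+\frac{2r\sinh\delta}{1-re^\delta}\le2\delta.\tag{10}$$
Until Theorem 1 is proved, we divide each $\mathcal L_j$ by $(\det\mathcal L_j)^{1/2}$. This scalar is spin independent, analytic and nonzero for $|z|<a$, and equals 1 at $z=0$. By Eq. (10), the normalized matrices satisfy $\|\mathcal L_j^{\pm1}\|\le e^\delta$ on the circle.

The key estimate bounds the cancellation between a block and everything before it.

**Lemma 2.** *Let $v(z)$ be a unit vector depending measurably on $z$ and on the spins preceding a block $I$. Let $\mathcal S$ be the mean relative entropy of the block, conditioned on those spins, with respect to the reference chain. Then*
$$\mathbb E\,\Delta\le\sqrt{8\mathcal S\Lambda}+2\log2c,\qquad\Delta=\Big\langle\log\frac{\|T_I\|}{|T_Iv|}\Big\rangle.\tag{11}$$

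*Proof.* We first work in the reference chain. Condition on the preceding spins, the last of which supplies a vector $e$. (For the first block of the chain, draw $e$ uniformly.) Move all the unitaries in Eq. (8) to the left, conjugating each projector by the unitaries that precede it. Up to a scalar and a unitary on the left, $T_I$ becomes a product $\tilde T$ of factors $B_a$. Its projectors have joint density proportional to $|\tilde T(a)e|^{2p}$.

Take $m$ equally spaced points $z_1,\dots,z_m$ on the circle, and append an auxiliary product
$$F(z)=B_{z_m}(z;Q_m)\cdots B_{z_1}(z;Q_1).$$
Give all the projectors the joint density proportional to $|F(a)\tilde T(a)e|^{2p}$.

For a unit vector $x$, the integral of $|B_w(a;Q)x|^{2p}$ over $Q$ does not depend on $x$. The projectors can therefore be drawn one at a time, from right to left, and the law of $\tilde T$ is unchanged. Given all earlier projectors, $Q_k$ has density proportional to $(1-\kappa|Q_kx|^2)^p$ for some unit $x$. Here $\kappa=1-|b_{z_k}(a)|^2\le4\delta$ by Eq. (10). Under the uniform measure $|Q_kx|^2$ is uniform on $[0,1]$, so this density is at most
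$$\frac{\kappa(p+1)}{1-(1-\kappa)^{p+1}}\le1+\kappa(p+1)\le c .$$

Now use Lemma 1 repeatedly to write $F\tilde T=\tilde T'F'$. Both the uniform measure and the weight $|F(a)\tilde T(a)e|^{2p}$ are preserved. So the projectors of $F'$ can also be drawn one at a time, with conditional densities at most $c$.

Let the unit vectors $q_k$ and $q_k'$ span the kernels of $F(z_k)$ and $F'(z_k)$. Then $\tilde T(z_k)q_k'$ is parallel to $q_k$.

The vector $q_k$ is obtained from the range of $Q_k$ by inverting the first $k-1$ factors of $F(z_k)$. Their product has condition number at most $C_k=\prod_{l<k}|b_{z_l}(z_k)|^{-1}$. Write $x\wedge y=\det(x,y)$. An invertible matrix reduces $|x\wedge y|$ for normalized vectors by at most its condition number. Also, a uniform unit vector $y$ has $\mathbb E|x\wedge y|^{-1}=2$. Consequently, for any unit $x$ fixed by the earlier projectors,
$$\mathbb E\big[\,|x\wedge q_k|^{-1}\,\big|\,\text{earlier projectors}\big]\le2c\,C_k.\tag{12}$$
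The same holds for $q_k'$. For equally spaced points,
$$\prod_{l\ne k}|z_k-z_l|=mr^{m-1},\qquad\prod_{l\ne k}|1-\bar z_lz_k|=\frac{1-r^{2m}}{1-r^2}\le m .$$
Hence $\prod_kC_k\le e^{\Lambda m(m-1)/2}$.

At $z_k$, let $\sigma_1\ge\sigma_2$ be the singular values of $\tilde T$, and let $u_k$ be its leading left singular vector. Put $v_k=v(z_k)$. We have
$$\sigma_1\sigma_2|v_k\wedge q_k'|\le|\tilde Tv_k|\,|\tilde Tq_k'|,\qquad\frac1{|\tilde Tq_k'|}=|\tilde T^{-1}q_k|\ge\frac{|u_k\wedge q_k|}{\sigma_2}.$$
Together these give
$$\frac{\|T_I(z_k)\|}{|T_I(z_k)v_k|}\le\frac1{|v_k\wedge q_k'|\;|u_k\wedge q_k|}.$$
The $v_k$ are fixed, and the $u_k$ depend only on $\tilde T$. The Cauchy-Schwarz inequality and Eq. (12) thus yield
$$\mathbb E_{\rm ref}\prod_k\left(\frac{\|T_I(z_k)\|}{|T_I(z_k)v_k|}\right)^{1/2}\le(2c)^me^{\Lambda m(m-1)/2}.$$
Averaging over $\arg z_1$ and using Jensen's inequality gives the same bound for $\mathbb E_{\rm ref}\,e^{m\Delta/2}$.

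Finally, the entropy inequality $\mathbb Eg\le\mathcal S+\log\mathbb E_{\rm ref}e^g$, applied conditionally, gives
$$\mathbb E\Delta\le2\mathcal S/m+2\log2c+\Lambda(m-1).$$
Choose $m=\max\{1,\lceil\sqrt{2\mathcal S/\Lambda}\,\rceil\}$. ∎

Theorem 1 now follows from three comparisons. The first relates the windows to $\|T\|$ at time $t$. Cut the ring into $J=\lfloor L/\ell\rfloor$ blocks of length $\ell$ and a remainder. Propagate a fixed unit vector through the blocks, and let $v$ be its direction on entering each one. Then
$$\langle\log\|T\|\rangle\ge\sum_I\big(\langle\log\|T_I\|\rangle-\Delta_I\big)-\ell .$$
The function $\log\|T_I(z)\|$ is subharmonic, so its circle average is at least the right side of Eq. (7). The chain rule for relative entropy gives $\sum_I\mathcal S_I\le hL$, and so $\sum_I\sqrt{\mathcal S_I}\le L\sqrt{h/\ell}$. We apply Lemma 2 and average over the position of the cut, denoted by a bar. Since $J\ell\,\mathcal M\ge L\mathcal M-\ell$,
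$$\frac L2\mathcal M\le\overline{\mathbb E\langle\log\|T\|\rangle}+L\sqrt{\frac{8h\Lambda}\ell}+\frac{2L\log2c}\ell+\frac{3\ell}2.\tag{13}$$

The second comparison replaces $\|T\|$ by the spectral radius $R(z)\ge1$, which is conserved and independent of the cut. For $A,B\in{\rm SL}_2(\mathbb C)$ we claim
$$\|AB\|\,\|BA\|\le16\,R(AB)\max(\|A\|,\|B\|)^2 .$$
By symmetry take $\alpha=\|A\|\ge\|B\|$. Write $A=\alpha uv^\dagger+E$, with $u,v$ unit vectors and $E$ of rank one and norm $1/\alpha$. Then $\alpha|v^\dagger Bu|\le|{\rm tr}\,AB|+1\le3R$.

Express $B$ in orthonormal bases beginning with $u$ and $v$, so that $B_{11}=v^\dagger Bu$. Its entries are at most $\alpha$ in modulus, and $|B_{12}B_{21}|\le|B_{11}B_{22}|+1$. Hence $|Bu|\,|B^\dagger v|\le4\alpha|B_{11}|+1\le13R$. Multiplying $\|AB\|\le\alpha|B^\dagger v|+1$ by $\|BA\|\le\alpha|Bu|+1$ proves the claim.

Split $T=B_jA_j$ after site $j$. The claim gives
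$$\log\|T\|\le\log16R+\Big|\log\frac{\|A_j\|}{\|B_j\|}\Big|+\log\frac{\|A_j\|\|B_j\|}{\|A_jB_j\|}.$$
The last term is nonnegative and vanishes for $j=0,N$. Otherwise, apply Lemma 2 with the chain starting at site $j+1$ and with $v$ the leading left singular vector of $B_j$. This bounds the expected circle average of that term by $Y$.

The quantity $\log(\|A_j\|/\|B_j\|)$ changes sign between $j=0$ and $j=N$, in steps of at most $2\delta$. For each $z$, its modulus is therefore at most $L/n+1$ at one of the points $j=\lfloor iN/n\rfloor$, $0\le i\le n$. We bound the last term by its sum over these points and take $n=\lceil\sqrt{L/Y}\rceil$. This gives
$$\mathbb E\langle\log\|T\|\rangle\le\mathbb E\langle\log R\rangle+4+2\sqrt{LY}.\tag{14}$$

The third comparison bounds $R$ at $t=0$. Condition on the arcs, the $|s_j|$ and the $\phi_j$, and number the sites from the start of an arc. Put $x_j=\delta s_j/2$. Conjugate the unnormalized $\mathcal L_j$ by ${\rm diag}(r^{1/4},r^{-1/4})$ and divide by $1-z$. This leaves $\langle\log R\rangle$ unchanged and produces $e^{x_j\sigma_z}+E_j$, where
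$$E_j=\frac1{1-z}\begin{pmatrix}2z\sinh x_j&\sqrt r\,\gamma_j\\ z\bar\gamma_j/\sqrt r&-2z\sinh x_j\end{pmatrix}.$$
Since $|\gamma_j|^2+4\sinh^2x_j=4\sinh^2(\delta/2)$, we have $\|E_j\|\le2\delta\sqrt r$.

Let $g_0=0$. Let $g_j$ be the point of $[-\Lambda/8,\Lambda/8]$ nearest to $g_{j-1}+x_j$, and let $o_j=|g_{j-1}+x_j-g_j|$ be the overshoot. Then
$$\big\|e^{-g_j\sigma_z}(e^{x_j\sigma_z}+E_j)e^{g_{j-1}\sigma_z}\big\|\le\exp\big(o_j+2\delta e^{-\Lambda/4}\big).$$

Within an arc the $x_j$ share a sign, so the arc acts as a single step $X=\sum x_j$ with overshoot $O=\sum o_j$. The values of $g$ at its two ends satisfy
$$g_{\rm out}^2+\Lambda O/4\le(g_{\rm in}+X)^2 .$$
The sign of $X$ is independent of $g_{\rm in}$, and $\mathbb E\sum_{\rm arcs}X^2=DL/4$. Summing over arcs gives $\mathbb E\sum o_j\le DL/\Lambda$. The end factor $e^{g_N\sigma_z}$ contributes at most $\Lambda/8$ to $\log R$, so
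$$\mathbb E\langle\log R\rangle\le\Lambda/8+DL/\Lambda+2Le^{-\Lambda/4}.\tag{15}$$
Equations (13)–(15) give Eq. (3), and Theorem 1 is proved. ∎

It remains to verify Eq. (5) for the thermal state. Put $\tau=\tanh(\delta/2)$, so that $n_z=\tanh(\delta s/2)/\tau$ and $|s|\le|n_z|$. Relative to the uniform measure in the variables $\mathbf n_j$, the weight (4) is proportional to
$$\prod_j(1+\mathbf n_j\cdot\mathbf n_{j+1})^p\,(1-\tau^2n_{z,j}^2)^{-p-1}e^{\beta\Omega\delta n_{x,j}}.$$
Given the $|s_j|$ and $\phi_j$, the signs form a ferromagnetic Ising ring in zero field. Its random-cluster representation [14] shows that the state is sign-symmetric and that the sign correlations are nonnegative.

Let $Z=\sum n_{z,j}$. Integration by parts under a global rotation about $\mathbf e_y$ gives
$$\beta\Omega\delta\,\mathbb EZ^2=\mathbb E\sum_jn_{x,j}+2(p+1)\tau^2\,\mathbb E\Big[Z\sum_j\frac{n_{z,j}n_{x,j}}{1-\tau^2n_{z,j}^2}\Big].$$
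Because $2\tau^2\le1$, we have $n_x\le1-\tau^2n_z^2$. With the nonnegative sign correlations, the right side is thus at most $N+(\beta\delta+\delta^2/2)\mathbb EZ^2$. The same correlations give $\mathbb E(\sum s_j)^2\le\mathbb EZ^2$. Therefore
$$D\le[\beta(\Omega-1)-\tfrac12]^{-1}\le4/(\beta\Omega).$$

For $h$, note that by Eq. (9) the transition operator of the reference chain is similar to a symmetric Hilbert-Schmidt operator. It has eigenvalue 1, so for even $N$ its $N$th power has trace at least 1. Using the symmetry $n_x\to-n_x$ and $\omega\ge e^{-\delta}\nu$, the partition function of (4) is then at least $e^{-L}(1+p)^{-N}$. Since $\mathbb Es_j=0$, Eq. (2) gives
$$hL\le\beta\Omega L+L+N\log\frac{\sinh\delta}\delta+\log(1+p)\le3\beta\Omega L .$$
This proves Eq. (5), and hence Eq. (6).

One might expect the conservation laws to forbid coarsening for *every* small perturbation of the mixture. They do not.

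**Theorem 2.** *On every ring with $L\ge1$ there is a solution that converges to uniform states with $s=0$ as $t\to\pm\infty$, and that at $t=0$ satisfies, for some site $j$,*
$$\delta\sum_{i<j}(1+s_i)+\delta\sum_{i>j}(1-s_i)\le3+4\log L .$$

An arbitrarily weak but carefully chosen seed thus separates the whole gas, for a time, into two opposite domains. The solution is a magnetic counterpart of the multimode homoclinic orbits of an attractive BEC [15]. We build it by dressing [16].

*Proof.* We return to the unnormalized $\mathcal L$. Its Poisson brackets have Sklyanin's form [9,10], which in our gauge reads
$$\{\mathcal L(z)\overset{\otimes}{,}\mathcal L(w)\}=\frac{\mathrm i}2\Big[\frac{w+z}{w-z}\mathsf P+E_{12}\otimes E_{21}-E_{21}\otimes E_{12},\ \mathcal L(z)\otimes\mathcal L(w)\Big].$$
Here $\mathsf P$ exchanges the tensor factors and $E_{ab}$ are matrix units. Up to a constant, $H=-(2/\delta)\log|{\rm tr}\,T(a)|^2$, and $\overline{{\rm tr}\,T(a)}=(-a)^N{\rm tr}\,T(1/a)$. The equations of motion are therefore
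$$\dot{\mathcal L}_j=V_{j+1}\mathcal L_j-\mathcal L_jV_j,\qquad V_j(z)=W_j(z)-W_j(1/\bar z)^\dagger,\tag{16}$$
$$W_j(z)=-\frac{\mathrm i}\delta\Big[\frac{a+z}{a-z}\Pi_j+\Pi_j^+-\Pi_j^-\Big].$$
The matrix $\Pi_j$ is $T(a)/{\rm tr}\,T(a)$ with the product started at site $j$, and $\pm$ denote its strictly upper and lower triangular parts.

Three properties determine $V_j$:

- Its only singularity in the closed disk is a simple pole at $a$, with residue $2\mathrm ia\Pi_j/\delta$.
- It is anti-Hermitian on the unit circle.
- At $z=0$ it is upper triangular with real diagonal.

Indeed, the difference of two such functions is a constant anti-Hermitian matrix by the first two properties, and vanishes by the third.

For the uniform mixture, put $b=2\sinh(\delta/2)$ and $X=\left(\begin{smallmatrix}0&1\\z&0\end{smallmatrix}\right)$. Then $\mathcal L=1-z+bX$ and, up to a scalar matrix,
$$V=-\frac{\mathrm i\sqrt a\,(1-a)(1+z)}{\delta(1-az)(a-z)}\,X .$$
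At $z=-y$ with $0<y<1$, the eigenvalues of this matrix are real, nonzero and opposite. Those of $\mathcal L$ are complex conjugates with arguments $\pm\theta(y)$, where
$$\theta(y)=\arctan\frac{b\sqrt y}{1+y}=\arctan(\sqrt y\,e^{\delta/2})-\arctan(\sqrt y\,e^{-\delta/2})$$
is increasing on $(0,1)$.

Let $z_k=-y_k$ run over all solutions of $N\theta(y_k)=k\pi$ in this range. At these points $T$ is scalar. So the lines spanned by
$$q_k(j,t)=\mathcal L(z_k)^{j-1}e^{tV(z_k)}(0,1)^{\sf T}$$
are periodic in $j$.

Form a product of one factor $B_{z_k}$ for each $k$, choosing the projectors successively so that its kernel at $z_k$ is $q_k(j,t)$. Multiply it on the left by the unitary that makes its value at $0$ upper triangular with positive diagonal. Call the result $F_j(z,t)$. It depends smoothly on the kernels, and its determinant is independent of $j$ and $t$. Define
$$\mathcal L_j'=F_{j+1}\mathcal LF_j^{-1},\qquad V_j'=\dot F_jF_j^{-1}+F_jVF_j^{-1}.$$

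The poles at $z_k$ cancel, since $F_{j+1}\mathcal L\,q_k(j)=0$ and $(\dot F_j+F_jV)q_k(j)=0$ there. The division argument of Lemma 1 shows that $\mathcal L_j'$ has the form (8). Its value at $0$ is upper triangular with positive diagonal and singular values $a^{\pm1/2}$, so it is the Lax matrix of a spin.

Moreover $T'=F_1TF_1^{-1}$, and $V_j'$ has the three properties above with $\Pi_j'=F_j(a)\Pi_jF_j(a)^{-1}$. Differentiating $\mathcal L'_j$ now gives Eq. (16), so the new spins solve the equations of motion.

The vector $(0,1)^{\sf T}$ is not an eigenvector of $X(z_k)$. As $t\to\pm\infty$, each line $q_k(j,t)$ therefore tends to an eigenline of $X(z_k)$ that is independent of $j$. The limiting states are uniform. They have $s=0$ because $T'(0)$ has unit diagonal.

At $t=0$ the matrix $F_1$ is diagonal, with $F_1(0)={\rm diag}(1,\prod y_k)$. Thus $T'_{12}(0)=Nb/\prod y_k$. Differentiating the second formula for $\theta$ with respect to $\delta$ shows that $\int_0^1\theta\,dy/y=\pi\delta/2$. Using $\theta\le b\sqrt y$ and discarding the range $y<(Nb)^{-2}$, we find
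$$\sum_k\log\frac1{y_k}=\int_0^1\Big\lfloor\frac{N\theta}\pi\Big\rfloor\frac{dy}y\ge\frac L2-1-2\log Nb .$$
On the other hand, multiplying the triangular matrices $K_j$ of the new spins gives
$$|T'_{12}(0)|\le Nb\,\max_j\exp\Big[\frac\delta2\Big(\sum_{i>j}s_i-\sum_{i<j}s_i\Big)\Big].$$
Comparing the two estimates and using $L\le Nb\le1.05L$ proves the theorem. ∎

These results concern a homogeneous, lossless, classical spin field. Because the bound (6) is uniform in the cutoff, it passes to any continuum limit in law of the lattice solutions, but we do not construct that limit. We do not claim that its exponents or constants are optimal. It allows a bounded amount of domain growth, so it does not by itself explain the modest growth measured in Ref. [1]. Nor does it contradict the simulations of Ref. [4], which concern a different lattice model. It does show that neither the law proposed there nor any other unbounded law holds for integrable LL dynamics after these quenches.

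Coherent spin dynamics can therefore separate a binary condensate completely, but from thermal or independent noise it never produces coarsening beyond a fixed length. Sustained growth after such a quench must come from physics outside the model, such as the thermal cloud suggested in Ref. [1], atom loss, the trap, or coupling to density waves.
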